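\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\cb}{cbe}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Coboundary Expansion of Quotient Sheaves:\\ A Short Proof by Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
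\maketitle

\begin{abstract}
First and Kaufman proved that the quotient of a constant sheaf on a spectral expander is a good coboundary expander in dimension $0$, provided that the subgroups being factored out are linearly disjoint along short paths and cycles. We give a short, self-contained proof of this theorem and of its multipartite version. The proof lifts a cochain to the constant sheaf while adding at most two edges per vertex to the support of its coboundary. It uses one hypothesis fewer than the original, and it raises the limiting value of the bound from $\frac25$ to $1$.

As a side result, we show that linear disjointness is needed only along cycles of logarithmic length, and that this order of magnitude is optimal.
\end{abstract}

\section{Introduction}

\subsubsection*{Expander Graphs and Coboundary Expansion}

Let $(X,w)$ be a weighted graph on $n$ vertices and let $\lambda_2$ be the second eigenvalue of its normalized adjacency operator. The Cheeger constant of $(X,w)$ is at least $1-\lambda_2$. Following Linial--Meshulam \cite{LM} and Gromov \cite{Gr}, one may read this constant as the $0$-dimensional \emph{coboundary expansion} of $X$ with coefficients in $\F_2$. First and Kaufman \cite{FK}, motivated by locally testable codes \cite{FK2}, asked what remains of the inequality when $\F_2$ is replaced by a \emph{sheaf}. They showed that it holds for the constant sheaf $R_X$ of any abelian group $R$, and that it fails for general sheaves.

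\subsubsection*{The Theorem of First and Kaufman}

The main theorem of \cite{FK} concerns quotients of $R_X$. Choose a subgroup $R_x\subseteq R$ for each vertex and each edge $x$, and let $\calG$ be the subsheaf with $\calG(\emptyset)=0$, $\calG(v)=R_v$ and $\calG(e)=R_u+R_e+R_v$ for $e=\{u,v\}$. A family of subgroups is \emph{linearly disjoint} if its sum is direct. For an integer $\ell\geq 2$, consider the following condition.
\begin{enumerate}[label=$(\mathrm{D}_\ell)$]
\item If $Y\subseteq X$ is a cycle of length at most $\ell$ or a path of length at most $2$, then the subgroups $R_y$, for $y$ a vertex or an edge of $Y$, are linearly disjoint.
\end{enumerate}
Put
\[
t=\max\{w(e)/w(v) : v\in e\in X(1)\},\qquad s=\max\{w(e): e\in X(1)\};
\]
for a $k$-regular graph with uniform weights, $t=\frac2k$. Assume $(\mathrm{D}_{\ceil{2n/3}})$, and also that $R_u\cap R_v=0$ for all distinct vertices $u,v$. Theorem~6.1 of \cite{FK} states that if the nontrivial eigenvalues of $(X,w)$ lie in $[\mu,\lambda]$, then
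\begin{equation}\label{EQ:FK}
\cb_0(X,w,R_X/\calG)\geq \frac{2-4\lambda-4\theta-5t-2s}{5-2\lambda},
\qquad\text{where }\theta=\max\{|\lambda|,|\mu|\}.
\end{equation}
Theorem~6.2 there treats $(r+1)$-partite complexes. If $\lambda\geq-\frac1r$ and the eigenvalues not forced by the partition lie in $[\mu,\lambda]$, it gives
\begin{equation}\label{EQ:FK-partite}
\cb_0(X,w,R_X/\calG)\geq \frac{2r-4r\lambda-4r^2\theta-(5r+2)t-2rs}{5r+2-2r\lambda}.
\end{equation}

\subsubsection*{The Main Result}

Assuming only $(\mathrm{D}_{\ceil{2n/3}})$, we prove in Theorem~\ref{TH:main} that
\begin{equation}\label{EQ:main}
\cb_0(X,w,R_X/\calG)\ \geq\ \cb_0(X,w,R_X)-2t\ \geq\ 1-\lambda_2-2t .
\end{equation}
This implies both \eqref{EQ:FK} and \eqref{EQ:FK-partite} (Corollary~\ref{CR:FK}). As $\lambda$, $\mu$ and $t$ tend to $0$, those two bounds tend to $\frac25$ and $\frac{2r}{5r+2}$. Question~8.1 of \cite{FK} asks whether these limits can be raised to $1$, and \eqref{EQ:main} shows that they can.

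\subsubsection*{About the Proof}

A $0$-cochain $f$ of $R_X/\calG$ assigns to each vertex $v$ a coset $f(v)$ of $R_v$. We want to pick an element $g(v)\in f(v)$ so that $g$ takes equal values at the ends of nearly every edge on which $d_0f$ vanishes. Among such edges inside the support of $f$, take a maximal set containing no short cycle. It can be oriented with at most one arrow leaving each vertex. Let $g(v)$ be the point where $f(v)$ meets the coset at the head of the arrow leaving $v$, if there is such a point. This rule fails on at most one edge per vertex. At most one more edge per vertex is lost at the boundary of the support, and \eqref{EQ:main} follows.

The argument of \cite{FK}, which is the only earlier proof known to us, goes differently. It studies the maximal unions of cycles on which $f$ is a coboundary, called blobs. A diameter estimate shows that the blobs are arranged in a forest, and expander mixing lemmas, including a new multipartite one, then produce a heavy blob. This is finally balanced against a separate estimate for cochains of small support. We need none of these steps.

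Several elementary ingredients are shared with \cite{FK}, and all are proved in full below. Lemmas~\ref{LM:constant} and~\ref{LM:cycle} are their Corollary~5.3 and Lemma~6.9. The count leading to $\ceil{2n/3}$ comes from their Lemma~6.6, and the use of paths of length $2$ from their Lemma~6.5. A maximal subgraph without short cycles is the greedy spanner of Alth\"ofer et al.\ \cite{ADDJS}. The new steps are the reduction to the constant sheaf and Lemma~\ref{LM:lift}.

\subsubsection*{A Side Result: Cycles of Logarithmic Length}

Question~8.2 of \cite{FK} asks whether it is enough that every $o(n)$, or even every $O(1)$, of the subgroups $R_x$ be linearly disjoint. Combining Lemma~\ref{LM:lift} with a standard ball-growing argument, we show that the correct order is $\log n$, even when $R_e=0$ for every edge $e$.

\subsubsection*{Outline}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:constant} treats constant sheaves. The main result is proved in Section~\ref{sec:quotients}. Section~\ref{sec:log} contains the side result and is not needed for that proof. Section~\ref{sec:questions} raises a question about the error term.

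\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted Graphs}

Graphs are finite and simple; $X(0)$ is the set of vertices and $X(1)$ the set of edges. A \emph{weighted graph} $(X,w)$ carries positive weights on its vertices and edges such that $w(X(1))=1$ and $\sum_{e\ni v}w(e)=2w(v)$ for each vertex $v$. Here the weight of a set is the sum of the weights of its members. Thus $w(X(0))=1$. For $A\subseteq X(0)$, let $E(A)$ be the set of edges with both ends in $A$, and let $1_A$ be the indicator function of $A$. We write $\one=1_{X(0)}$.

The \emph{adjacency operator} on $\R^{X(0)}$ is
\[
(\calA\phi)(v)=\sum_{u:\,\{u,v\}\in X(1)}\frac{w(\{u,v\})}{2w(v)}\,\phi(u).
\]
It is self-adjoint for the inner product $\langle\phi,\psi\rangle=\sum_v w(v)\phi(v)\psi(v)$. Being an averaging operator, it fixes $\one$ and has spectrum in $[-1,1]$. Let $\lambda_2$ be its largest eigenvalue on $\one^\perp$. We call $(X,w)$ a \emph{$[\mu,\lambda]$-expander} if all eigenvalues on $\one^\perp$ lie in $[\mu,\lambda]$. Throughout, $\lambda\leq1$.\footnote{This is implicit in \cite{FK}. For $\lambda>1$ the numerators of \eqref{EQ:FK} and \eqref{EQ:FK-partite} are negative, so the bounds say nothing as long as their denominators are positive.}

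\subsection{Partite Complexes}\label{subsec:partite}

Let $r\geq 1$. A \emph{weighted $(r+1)$-partite complex} is a pure $r$-dimensional simplicial complex with vertex set $V_0\sqcup\dots\sqcup V_r$, in which each $r$-face has one vertex in every part, together with a positive probability distribution on the $r$-faces. The weight of a face $x$ is $\binom{r+1}{|x|}^{-1}$ times the probability that a random $r$-face contains $x$. Hence, for a vertex $v\notin V_j$, the edges from $v$ to $V_j$ have total weight $\frac2r w(v)$. It follows that the $1$-skeleton is a weighted graph and that
\begin{equation}\label{EQ:partite}
\calA 1_{V_j}=\tfrac1r(\one-1_{V_j}).
\end{equation}
Let $L$ be the span of $1_{V_0},\dots,1_{V_r}$. The complex is an \emph{$(r+1)$-partite $[\mu,\lambda]$-expander} if the eigenvalues of $\calA$ on $L^\perp$ lie in $[\mu,\lambda]$. By \eqref{EQ:partite}, $\calA$ acts on $L\cap\one^\perp$ as the scalar $-\frac1r$, so in this case $\lambda_2\leq\max\{\lambda,-\frac1r\}$. Coboundary expansion in dimension $0$ depends only on the $1$-skeleton.

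\subsection{Quotient Sheaves and Their Expansion}

Let $R$ be a nonzero abelian group, and let $\{R_x\}$ and $\calG$ be as in the introduction. We need only the following concrete description of $R_X/\calG$.

A \emph{$0$-cochain} $f$ assigns to each vertex $v$ a coset $f(v)\in R/R_v$, which we view as a subset of $R$. For an edge $e=\{u,v\}$, with its ends in some fixed order, $(d_0f)(e)$ is the class of $f(u)-f(v)$ modulo $R_u+R_e+R_v$. We say that $e$ is \emph{satisfied} by $f$ if this class is $0$. The group $B^0$ of \emph{coboundaries} consists of the cochains $v\mapsto a+R_v$ with $a\in R$; they satisfy every edge.

Write $\|f\|=w(\supp f)$, $\|d_0f\|=w(\supp d_0f)$ and $\dist(f,B^0)=\min_{b\in B^0}\|f-b\|$. The \emph{coboundary expansion} $\cb_0(X,w,R_X/\calG)$ is the supremum of the numbers $\veps\geq0$ such that
\[
\|d_0f\|\geq\veps\dist(f,B^0)\qquad\text{for all $0$-cochains $f$.}
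\]
The constant sheaf $R_X$ is the case where every $R_x$ is $0$. Its $0$-cochains are the functions $X(0)\to R$, and its coboundaries are the constant functions.

\section{Coboundary Expansion of Constant Sheaves}\label{sec:constant}

\begin{lem}\label{LM:constant}
For every weighted graph, $\cb_0(X,w,R_X)\geq1-\lambda_2$.
\end{lem}

\begin{proof}
Let $A\subseteq X(0)$ have weight $\alpha$. The function $1_A-\alpha\one$ is orthogonal to $\one$ and has squared length $\alpha(1-\alpha)$, so
\[
w(E(A))=\langle\calA1_A,1_A\rangle\leq\alpha^2+\lambda_2\alpha(1-\alpha)=\alpha-(1-\lambda_2)\alpha(1-\alpha).
\]
Now let $g:X(0)\to R$ have level sets $A_i$ of weights $\alpha_i$. Then $\sum_i\alpha_i=1$ and $\dist(g,B^0)=1-\max_i\alpha_i$. Therefore
\[
\|d_0g\|=1-\sum_i w(E(A_i))\geq(1-\lambda_2)\sum_i\alpha_i(1-\alpha_i)\geq(1-\lambda_2)\dist(g,B^0).\qedhere
\]
\end{proof}

\section{Coboundary Expansion of Quotients of Constant Sheaves}\label{sec:quotients}

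\begin{thm}\label{TH:main}
Let $(X,w)$ be a weighted graph on $n$ vertices, and suppose that the subgroups $\{R_x\}$ satisfy $(\mathrm{D}_\ell)$ for $\ell=\ceil{2n/3}$. Then
\[
\cb_0(X,w,R_X/\calG)\geq\cb_0(X,w,R_X)-2t\geq1-\lambda_2-2t.
\]
\end{thm}

\begin{cor}[{\cite[Theorems 6.1 and 6.2]{FK}}]\label{CR:FK}
Assume $(\mathrm{D}_{\ceil{2n/3}})$.
\begin{enumerate}[label=(\roman*)]
\item If $(X,w)$ is a $[\mu,\lambda]$-expander, then \eqref{EQ:FK} holds.
\item If $(X,w)$ is an $(r+1)$-partite $[\mu,\lambda]$-expander with $\lambda\geq-\frac1r$, then \eqref{EQ:FK-partite} holds.
\end{enumerate}
Both bounds remain valid with $s$ replaced by $0$.
\end{cor}

We prove three lemmas, and then the theorem and its corollary. Given $\ell$, a cycle is called \emph{short} if its length is at most $\ell$.

\begin{lem}\label{LM:cycle}
Assume $(\mathrm{D}_\ell)$ and let $f$ be a $0$-cochain of $R_X/\calG$. If every edge of a short cycle $C$ is satisfied by $f$, then the cosets $f(v)$, $v\in C(0)$, have a common element.
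\end{lem}

\begin{proof}
Let $C$ have vertices $v_i$ and edges $e_i=\{v_i,v_{i+1}\}$, where $i\in\Z/k\Z$. Pick $x_i\in f(v_i)$. As the edges are satisfied, we can write
\[
x_{i+1}-x_i=a_i+b_i-c_{i+1}\qquad\text{with } a_i,c_i\in R_{v_i},\ b_i\in R_{e_i}.
\]
Summing over $i$ gives $\sum_i(a_i-c_i)+\sum_ib_i=0$, so $a_i=c_i$ and $b_i=0$ by linear disjointness. Hence $x_{i+1}+a_{i+1}=x_i+a_i$ for all $i$, and this element lies in every $f(v_i)$.
\end{proof}

An \emph{$\ell$-frame} of a graph $H$ is a spanning subgraph $F$ whose edges have been oriented, and are called \emph{arrows}, so that
\begin{enumerate}[label=(F\arabic*)]
\item at most one arrow leaves each vertex, and
\item the ends of each edge of $H$ are joined in $F$ by a path, not necessarily directed, of length less than $\ell$.
\end{enumerate}

\begin{lem}\label{LM:frame}
Let $n\geq2$ and $\ell=\ceil{2n/3}$. Every graph $H$ with at most $n$ vertices has an $\ell$-frame.
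\end{lem}

\begin{proof}
Let $F$ be a maximal spanning subgraph of $H$ with no short cycle. Any other edge of $H$ closes a short cycle with $F$, and $\ell\geq2$, so (F2) holds.

Suppose that a component of $F$ contains a spanning tree and two further edges; together these are at most $n+1$ edges. Consider the two fundamental cycles and their symmetric difference. These are three nonempty edge sets with all degrees even, so each contains a cycle. No edge lies in all three, so one of them has at most $\lfloor 2(n+1)/3\rfloor=\ell$ edges. This is a contradiction.

Thus each component is a tree, or a tree with one extra edge $\{x,y\}$. In the first case, orient it towards any vertex. In the second, orient the tree towards $x$ and the extra edge from $x$ to $y$. This gives (F1).
\end{proof}

\begin{lem}\label{LM:lift}
Assume $(\mathrm{D}_\ell)$ and let $f$ be a $0$-cochain of $R_X/\calG$. Let $H$ be a subgraph of $X$ that has an $\ell$-frame and whose edges are all satisfied by $f$. Then one can choose $g(v)\in f(v)$ for $v\in H(0)$ so that
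\[
w\big(\{\{u,v\}\in H(1): g(u)\neq g(v)\}\big)\leq t\,w(H(0)).
\]
\end{lem}

\begin{proof}
Fix an $\ell$-frame $F$. If $v\to v'$ is an arrow, then $R_v\cap R_{v'}=0$, so $f(v)\cap f(v')$ has at most one element. Let $g(v)$ be this element when it exists. At all other vertices choose $g(v)\in f(v)$ arbitrarily. Then:
\begin{center}
$(*)$\quad if a short cycle of $H$ contains an arrow leaving $u$ and an arrow leaving $v$, then $g(u)=g(v)$.
\end{center}
Indeed, both values equal the common element given by Lemma~\ref{LM:cycle}.

For each vertex $u$ with an outgoing arrow, let $P_u$ be the longest directed path of length less than $\ell$ that starts at $u$. It is unique by (F1). Let $u^*$ be the last vertex of $P_u$ that is adjacent to $u$ in $H$. Since $w(\{u,u^*\})\leq t\,w(u)$, it suffices to show that every edge of $H$ on which $g$ takes two different values has the form $\{u,u^*\}$.

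Let $\{u,v\}$ be such an edge, and let $P$ be a path from $u$ to $v$ as in (F2). Suppose that the first arrow of $P$ leaves $u$ and the last one leaves $v$. Then $P$ has length at least $2$, and together with $\{u,v\}$ it forms a short cycle that contradicts $(*)$. So, exchanging $u$ and $v$ if necessary, the last arrow of $P$ points to $v$. Applying (F1) backwards along $P$, we see that all its arrows point towards $v$. Thus $P$ is an initial segment of $P_u$.

If $v\neq u^*$, then $u^*$ comes after $v$ on $P_u$. The segment of $P_u$ from $u$ to $u^*$ and the edge $\{u^*,u\}$ then form a short cycle containing the arrows that leave $u$ and $v$. This again contradicts $(*)$, so $v=u^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
Let $f$ be a $0$-cochain of $R_X/\calG$. After subtracting a coboundary, we may assume that $\dist(f,B^0)=w(S)$, where $S=\supp f$. Let $H$ be the graph with vertex set $S$ whose edges are the satisfied edges in $E(S)$. Choose $g$ on $S$ by Lemmas~\ref{LM:frame} and~\ref{LM:lift}, and put $g=0$ outside $S$. Then $g(v)\in f(v)$ for every vertex $v$. Wherever $g$ takes a value $a$, the cochain $f$ agrees with the coboundary $v\mapsto a+R_v$. So the distance from $g$ to the constant functions is at least $w(S)$.

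We claim that each $v\in S$ lies on at most one satisfied edge whose other end is outside $S$. Suppose that $e=\{v,u\}$ and $e'=\{v,u'\}$ are two such edges. Since $f$ vanishes at $u$ and $u'$,
\[
f(v)\subseteq(R_v+R_e+R_u)\cap(R_v+R_{e'}+R_{u'})=R_v,
\]
where the equality is linear disjointness along the path $u,v,u'$. This contradicts $v\in S$.

An edge in the support of $d_0g$ is therefore of one of three kinds. It is not satisfied by $f$, or it is one of the edges of $H$ counted in Lemma~\ref{LM:lift}, or it is a satisfied edge with exactly one end in $S$. Each of the last two kinds has total weight at most $t\,w(S)$. Hence
\[
\cb_0(X,w,R_X)\,w(S)\leq\|d_0g\|\leq\|d_0f\|+2t\,w(S).
\]
This proves the first inequality, and the second is Lemma~\ref{LM:constant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:FK}]
In both cases $\lambda_2\leq\lambda$; for (ii), see \S\ref{subsec:partite}. Theorem~\ref{TH:main} thus gives the lower bound $\max\{0,1-\lambda-2t\}$. Put $r=1$ in case (i). Since $\theta\geq|\lambda|$, the numerator in \eqref{EQ:FK} or \eqref{EQ:FK-partite} is at most $2r(1-\lambda-2t)$, also when $s$ is replaced by $0$. Since $\lambda\leq1$, the denominator is at least $2r$. The fraction is therefore at most $\max\{0,1-\lambda-2t\}$.
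\end{proof}

\section{Cycles of Logarithmic Length}\label{sec:log}

The value $\ceil{2n/3}$ entered the proof only through Lemma~\ref{LM:frame}. If a few edges may be discarded, frames exist for much smaller $\ell$. We use the ball-growing method of Awerbuch \cite{Aw} and Leighton--Rao \cite{LR}, in the weighted form of Garg, Vazirani and Yannakakis \cite{GVY}. Trevisan \cite{Tr} applied such decompositions to the related problem of unique games.

\begin{thm}\label{TH:log}
Let $(X,w)$ be a weighted graph on $n$ vertices and let $\veps>0$. If $(\mathrm{D}_\ell)$ holds for some $\ell>2\log_{1+\veps}(n+1)$, then
\[
\cb_0(X,w,R_X/\calG)\geq\cb_0(X,w,R_X)-2t-2\veps\geq1-\lambda_2-2t-2\veps.
\]
\end{thm}

\begin{proof}
Let $S$ and $H$ be as in the proof of Theorem~\ref{TH:main}, and put $W=w(H(1))$. Then $W\leq w(E(S))\leq w(S)$. It is enough to discard edges of $H$ of total weight at most $2\veps W$ so that the rest has an $\ell$-frame. That proof then goes through, with the discarded edges as a fourth kind. We may assume $W>0$.

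Start with $K=H$. Pick a vertex of $K$, and let $B_j$ be the ball of radius $j$ around it in $K$. Let $m_j$ be $W/n$ plus the weight of the edges of $K$ inside $B_j$, so that $W/n\leq m_j\leq(n+1)W/n$. The least $j\geq0$ with $m_{j+1}\leq(1+\veps)m_j$ satisfies $(1+\veps)^j\leq n+1$, and hence $2j<\ell$. Discard the edges of $K$ that leave $B_j$; their weight is at most $m_{j+1}-m_j\leq\veps m_j$. Remove $B_j$ from $K$, and repeat until $K$ is empty.

The removed balls are disjoint and there are at most $n$ of them, so the discarded weight is at most $\veps(W+W)$. Every surviving edge lies inside one ball. Shortest-path trees of the balls, oriented towards their centres, form the required frame.
\end{proof}

A cycle of length $\ell$ involves $2\ell$ subgroups. So for fixed $\veps$, it is enough that every $O(\log n)$ of the $R_x$ be linearly disjoint. Example~8.3 of \cite{FK} shows that a small multiple of $\log n$ is not enough when the groups $R_e$ may be nonzero. (The sentence introducing that example speaks of excluding $O(\log n)$, but the example concerns one particular multiple.) The following variant has $R_e=0$ for all edges.

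\begin{example}
Let $X$ have finite girth $\gamma$, and let $R=\F_2^{X(1)}$ be the group of edge sets. Put $R_e=0$, and let $R_v$ consist of the sets of an even number of edges at $v$. Suppose that $\sum_{v\in U}z_v=0$, where the $z_v\in R_v$ are not all zero. An edge that lies in some $z_v$ must lie in the sets of both its ends. So $\bigcup_v z_v$ is a nonempty edge set inside $U$ with all degrees even, and $|U|\geq\gamma$. Thus any $\gamma-1$ of the $R_x$ are linearly disjoint.

Let $f(v)$ be the coset consisting of the sets of an odd number of edges at $v$. Every edge $e=\{u,v\}$ is satisfied, because $\{e\}\in f(u)\cap f(v)$. No edge contains all the vertices, so the cosets $f(v)$ have no common element and $f\notin B^0$. Hence $\cb_0(X,w,R_X/\calG)=0$.

For each prime $p\equiv1\pmod 4$, Lubotzky, Phillips and Sarnak \cite{LPS} construct arbitrarily large $(p+1)$-regular graphs with $\gamma\geq\frac23\log_pn$ whose nontrivial normalized eigenvalues have absolute value at most $\frac{2\sqrt p}{p+1}$. So, however small $\lambda>0$ and $t>0$ are fixed to be, linear disjointness of every $o(\log n)$ of the subgroups does not suffice.
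\end{example}

\section{Further Questions}\label{sec:questions}

The term $2t$ in Theorem~\ref{TH:main} cannot be replaced by $ct$ with $c<1$. To see this, take the complete graph on $n\geq3$ vertices with uniform weights, for which $\lambda_2=-\frac1{n-1}$ and $t=\frac2{n-1}$. Let $R=\F_2^{X(1)}$, let $R_v=0$, and let $R_e$ be spanned by the basis vector of $e$. Fix a vertex $v_0$, put $f(v_0)=0$, and for $v\neq v_0$ let $f(v)$ be the basis vector of $\{v,v_0\}$. Then $f$ is injective and satisfies exactly the edges at $v_0$, so
\[
\cb_0(X,w,R_X/\calG)\leq\frac{1-2/n}{1-1/n}=1-\lambda_2-t.
\]

\begin{que}
Do the hypotheses of Theorem~\ref{TH:main} imply that $\cb_0(X,w,R_X/\calG)\geq1-\lambda_2-t$?
\end{que}

\end{document}
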